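\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[top=25mm, bottom=3cm, left=25mm, right=25mm]{geometry}

\newcommand{\Mon}{\mathfrak C}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\D}{\mathcal D}
\newcommand{\res}[1]{_{\upharpoonright #1}}
\newcommand{\nwor}{\mathrel{\not\perp^{w}}}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Inv}{Inv}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{theo}{Theorem}
\theoremstyle{definition}
\newtheorem{assu}[thm]{Assumption}
\newtheorem{rmk}[thm]{Remark}

\title{Non-orthogonality of asymmetric regular types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Moconja and Tanovi\'c on the order invariants of two convex, asymmetric regular types that are not weakly orthogonal. In the bounded case the invariants are isomorphic or anti-isomorphic, and in the unbounded case their Dedekind completions are. The proof takes place in a single total preorder, which one of the types induces on the monster model. It removes the assumption of strong regularity from the unbounded case, and it needs only weak regularity of the other type.
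\end{abstract}

Pillay and Tanovi\'c \cite{PT} extended regularity from stable theories to invariant types in an arbitrary theory. They showed that an asymmetric regular type comes with a definable partial order along which its Morley sequences increase. Moconja and Tanovi\'c \cite{MT15} found what replaces dimension for such a type $\p$: all maximal Morley sequences over $A$ in a model $M$ have one order type, $\Inv_{\p,A}(M)$. Their main result, \cite[Theorem 4]{MT15}, compares these invariants for non-orthogonal types. We prove it in the following form; the terms are defined below.

\begin{theo}\label{main}
Let $\p$ be weakly regular and $\q$ regular over $A$. Assume that both are $A$-asymmetric and convex over $A$, and that $\p\res A\nwor\q\res A$. Let $M\supseteq A$ be a model.
\begin{enumerate}[(i)]
\item In the bounded case, $\Inv_{\p,A}(M)$ and $\Inv_{\q,A}(M)$ are anti-isomorphic if $\p$ and $\q$ commute over $A$, and isomorphic otherwise.
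\item In the unbounded case, $\p$ and $\q$ are simple over $A$. The Dedekind completions of $\Inv_{\p,A}(M)$ and $\Inv_{\q,A}(M)$ are anti-isomorphic if $\p$ and $\q$ commute over $A$, and isomorphic otherwise.
\end{enumerate}
\end{theo}

In \cite{MT15} both types are regular, and in part (ii) both are strongly regular. The proof there constructs a map out of suitably normalized formulas, separately in each case. The map is shown to be well defined and monotone, is restricted to $M$, and in the unbounded case is extended to the completions.

Here no such map is needed. The type $\q$ puts a total preorder $\preceq$ on all tuples, and both invariants sit in its quotient, the one of $\p$ possibly reversed. The key observation is Lemma \ref{stretch}: if $u\prec v$, then $v$ can be moved arbitrarily high while $u$ stays fixed. Using it we show that the two invariants either coincide or are both dense in their union.

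Several ingredients are due to others. The preorder and the computation in Lemma \ref{direction}(i) appear in \cite[Lemmas 5.5 and 5.8]{MT15}, and Section \ref{Xreg} reproves facts from Sections 1--3 of that paper. The picture of two invariants shuffled inside one order comes from \cite{MT20}, where an analogue of Theorem \ref{main} is proved for stationarily ordered types. For those types, one order on a union of loci is built in \cite[Theorem 5]{MT25}. Both papers require a relatively definable linear order on each locus, with a unique limit type at each end, which is not assumed here. We use no result of these papers without proving it.

Section \ref{Xreg} deals with one type, Section \ref{Xorth} with the preorder, and Section \ref{Xmain} proves Theorem \ref{main}. Section \ref{Xrest}, which is not needed for that proof, recovers the other three theorems of \cite{MT15}.

\bigskip
We work in a monster model $\Mon$ of a complete theory $T$, over a fixed small set $A$. The letters $\p,\q$ denote non-algebraic global $A$-invariant types, $p,q$ their restrictions to $A$, and $P,Q$ the loci of $p,q$. We write $p\nwor q$ if $p(x)\cup q(y)$ is incomplete. An \emph{orbit} over $B$ is the locus of a complete type over $B$. Morley sequences are taken over $A$ and may be indexed by any linear order. The following definitions are those of \cite{MT15}.
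\begin{itemize}
\item $\p$ is \emph{regular} over $A$ if $\p\res{AB}\vdash\p\res{ABa}$ whenever $a\in P$ does not realize $\p\res{AB}$. It is \emph{weakly regular} over $A$ if this holds for all $B\subseteq P$.
\item $\p$ is \emph{$A$-asymmetric} if $aa'\not\equiv_A a'a$ for a Morley pair $(a,a')$. A \emph{witness} for $\p$ is an $A$-definable partial order in which Morley sequences strictly increase.
\item $\p$ is \emph{convex} over $A$ if $P$ is a convex subset of $\Mon$ for some witness. It is \emph{simple} over $A$ if the relation `neither $(x,y)$ nor $(y,x)$ is a Morley pair' is relatively definable on $P^2$.
\item $\p$ and $\q$ \emph{commute} over $A$ if $(\p(x)\otimes\q(y))\res A=(\q(y)\otimes\p(x))\res A$. The left side is the type of the pairs $(a,b)$ with $a\in P$ and $b\models\q\res{Aa}$.
\item We are in the \emph{bounded case} if for some $a\in P$ and some formula $\theta(x,y)$ over $A$ the set $\theta(a,\Mon)\cap Q$ is non-empty and lies strictly between two elements of $Q$ in a witness for $\q$. Otherwise we are in the \emph{unbounded case}.
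\end{itemize}
Orders with at most one element count as dense. The \emph{Dedekind completion} $\D(L)$ of a dense linear order $L$ consists of its initial segments without a greatest element, including $\emptyset$, ordered by inclusion. Reversing $L$ reverses $\D(L)$ up to isomorphism.

We use two standard consequences of compactness. First, if a type-definable set is split into two type-definable pieces, then both are relatively definable. Second, an $A$-invariant relation between two orbits over $A$ is relatively $A$-definable as soon as one of its fibres is relatively definable, with any parameters. Indeed, the fibre at $a$ is $Aa$-invariant, hence relatively $Aa$-definable, and the same formula works for every conjugate of $a$.

\section{Regularity}\label{Xreg}

Throughout this section $\p$ is weakly regular over $A$ and $A$-asymmetric. For $a,a'\in P$ write $a\lhd a'$ if $a'\models\p\res{Aa}$, and $a\sim a'$ if neither $a\lhd a'$ nor $a'\lhd a$. The relation $\lhd$ is the locus of a complete type over $A$. In particular, $\{x\mid a\lhd x\}$ and $\{x\mid x\lhd a\}$ are orbits over $Aa$.

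\begin{lem}\label{one}
\begin{enumerate}[(i)]
\item $\sim$ is an equivalence relation, and $\lhd$ induces a dense linear order without endpoints on $P/{\sim}$.
\item The Morley sequences are exactly the $\lhd$-increasing sequences. Hence every maximal Morley sequence in a set $X$ has the order type of $(X\cap P)/{\sim}$, denoted by $\Inv_{\p,A}(X)$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) The relation $\lhd$ is asymmetric by assumption. Weak regularity with $B=\{a\}$ shows that if $a\lhd a'$ and $x\in P$, then $a\lhd x$ or $x\lhd a'$. These two properties say that $\lhd$ is the strict part of a total preorder. The quotient is dense and has no endpoints because Morley triples exist and all Morley pairs are conjugate.

(ii) Morley sequences increase by definition. Conversely, let $a_1\lhd\dots\lhd a_n\lhd a$. Then $a$ realizes $\p\res{Aa_n}$ and no $a_i$ does. Adding the $a_i$ to the parameters one at a time, weak regularity gives $a\models\p\res{Aa_1\dots a_n}$.
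\end{proof}

Call $S\subseteq P$ \emph{bounded} if $c\lhd S\lhd c'$ for some $c,c'\in P$. For any witness $<$ and $x,y\in P$, $x\lhd y$ implies $x<y$, which in turn excludes $y\lhd x$. Since there are no endpoints, $S$ is bounded exactly when it lies strictly between two elements of $P$ in $<$.

The next lemma is the only use of convexity in the proof of Theorem \ref{main}.

\begin{lem}\label{convex}
Suppose that $\p$ is convex over $A$, and let $B\supseteq A$. Every bounded, relatively $B$-definable $S\subseteq P$ is $B$-definable. In particular, if $B$ is a model and $S\neq\emptyset$, then $S$ meets $B$.
\end{lem}
\begin{proof}
Let $<$ witness convexity, let $S=\theta(\Mon)\cap P$ with $\theta$ over $B$, and take $c,c'\in P$ with $c<S<c'$. By compactness, $\varphi(x)\wedge\theta(x)$ implies $c<x<c'$ for some $\varphi\in p$. By convexity it then implies $x\in P$, so it defines $S$.
\end{proof}

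\section{Orthogonality}\label{Xorth}

Throughout this section $\q$ is regular over $A$ and $A$-asymmetric; $\lhd_\q$ denotes its relation from Section \ref{Xreg}. For any finite tuple $u$ put
$$D(u)=\{b\in Q\mid b\not\models\q\res{Au}\}.$$
By regularity, $b\lhd_\q b'$ whenever $b\in D(u)$ and $b'\in Q\smallsetminus D(u)$. As $\lhd_\q$ is asymmetric, the sets $D(u)$ form a chain. Therefore
$$u\preceq v\quad\text{iff}\quad D(u)\subseteq D(v)$$
is an $A$-invariant total preorder on finite tuples. Let $\prec$ be its strict part and $\approx$ its equivalence relation. For $b\in Q$ we have
\begin{equation}\label{generic}
u\prec b\quad\text{iff}\quad b\models\q\res{Au}.
\end{equation}
Indeed, if $b\notin D(u)$, then $b\in D(b)\smallsetminus D(u)$, so $u\prec b$. If $b\in D(u)$, then every $b'\in Q\smallsetminus D(u)$ satisfies $b\lhd_\q b'$, so $D(b)\subseteq D(u)$. Thus $D(u)=\{b\in Q\mid b\preceq u\}$, and $\prec$ agrees with $\lhd_\q$ on $Q$.

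\begin{lem}\label{stretch}
If $u\prec v$, then for every $w$ there is $v'\equiv_{Au}v$ with $w\prec v'$.
\end{lem}
\begin{proof}
Take $b\in D(v)\smallsetminus D(u)$ and $b'\models\q\res{Auw}$. Both realize $\q\res{Au}$, so an automorphism over $Au$ sends $b$ to $b'$. The image $v'$ of $v$ satisfies $w\prec b'\preceq v'$.
\end{proof}

\begin{lem}\label{dense}
Let $R$ be the locus of a type $r\in S(A)$ with $r\nwor q$; for instance, $R=Q$.
\begin{enumerate}[(i)]
\item Every element of $R$ lies strictly between two elements of $Q$, and vice versa.
\item Whenever $u\prec v$, there is $c\in R$ with $u\prec c\prec v$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Let $a\in R$. Since $r\nwor q$, the type $q$ does not imply $\q\res{Aa}$, so $D(a)\neq\emptyset$. As $Q$ has no least class, some element of $Q$ is strictly below $a$. By (\ref{generic}) another is strictly above $a$. The converse follows because $Q$ is an orbit over $A$.

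(ii) By (\ref{generic}) and (i) there is $c\in R$ with $u\prec c$. Lemma \ref{stretch} gives $v'\equiv_{Au}v$ with $u\prec c\prec v'$. Now move $v'$ to $v$ by an automorphism over $Au$.
\end{proof}

\begin{lem}\label{direction}
Let $\p$ be any $A$-invariant type with $p\nwor q$.
\begin{enumerate}[(i)]
\item A Morley pair $(a,a')$ in $\p$ satisfies $a'\prec a$ if $\p$ and $\q$ commute over $A$, and $a\prec a'$ otherwise.
\item If $\p$ is weakly regular over $A$ and $A$-asymmetric, then the restriction of $\prec$ to $P$ is the reverse of $\lhd_\p$ in the first case, and $\lhd_\p$ in the second.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Choose $b_0,b_1\in Q$ with $b_0\prec a\prec b_1$. Morley pairs are conjugate, so we may assume $a'\models\p\res{Aab_0b_1}$. Then $(a',b_i)$ realizes $(\q(y)\otimes\p(x))\res A$. By (\ref{generic}), $a'\prec b_i$ holds exactly when this pair realizes $(\p(x)\otimes\q(y))\res A$. So $a'\prec b_0\prec a$ if the types commute over $A$, and $a\prec b_1\preceq a'$ otherwise.

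(ii) Let $\ll$ be $\lhd_\p$ or its reverse, chosen by (i) so that $x\ll y$ implies $x\prec y$. Suppose that $a\prec a'$ in $P$. Take $c$ with $a\ll c$, and by Lemma \ref{stretch} take $a''\equiv_{Aa}a'$ with $c\prec a''$. Then $a''\ll c$ fails, so $a\ll a''$ by Lemma \ref{one}(i). Hence $a\ll a'$.
\end{proof}

\section{Comparing invariants}\label{Xmain}

\begin{assu}
In this section $\p,\q$ and $M$ are as in Theorem \ref{main}, and $\preceq$ is the preorder induced by $\q$.
\end{assu}

Let $N$ be the linear order $(p(M)\cup q(M))/{\approx}$. Let $K$ and $L$ be the images of $p(M)$ and $q(M)$ in $N$. By Lemmas \ref{one} and \ref{direction}, $L$ has order type $\Inv_{\q,A}(M)$, while $K$ has order type $\Inv_{\p,A}(M)$, reversed if $\p$ and $\q$ commute over $A$. So it remains to compare $K$ and $L$.

By Lemmas \ref{dense}(i) and \ref{direction}(ii), a subset of $P$ or of $Q$ is bounded, in the sense of Section \ref{Xreg}, exactly when it has lower and upper $\preceq$-bounds in $P\cup Q$.

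\subsection{The bounded case}

\begin{prop}\label{bounded}
In the bounded case $K=L$.
\end{prop}
\begin{proof}
Let $a$ and $\theta$ be as in the definition of the bounded case. Put $Y=\theta(a,\Mon)\cap Q$, and take $c,c'\in Q$ with $c\prec Y\prec c'$. We claim that $b\approx a$ for every $b\in Y$.

If $a\prec b$, then Lemma \ref{stretch} gives a conjugate of $b$ over $Aa$ above $c'$. This is impossible, since $Y$ is $Aa$-invariant. If $b\prec a$, then Lemma \ref{dense} gives $a_0,a_1\in P$ with
$$a_0\prec c\prec b\prec a_1\prec a.$$
By Lemma \ref{direction}(ii) the set $\{x\in P\mid x\prec a\}$ is an orbit over $Aa$, so $a_0\equiv_{Aa}a_1$. This is impossible too, since $Y$ has an element below $a_1$ and none below $a_0$. The claim follows.

As $P$ and $Q$ are orbits over $A$, every fibre of $\theta$ on $P\times Q$, on either side, is non-empty. By the claim, $\theta(x,y)$ implies $x\approx y$ on $P\times Q$, so these fibres are bounded. By Lemma \ref{convex}, the fibre at an element of $M$ meets $M$. Thus every element of $p(M)$ is $\approx$-equivalent to an element of $q(M)$, and conversely.
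\end{proof}

\subsection{The unbounded case}

\begin{lem}\label{definable}
In the unbounded case $\prec$ is relatively $A$-definable on each of $P\times Q$, $Q\times P$, $P^2$ and $Q^2$. In particular, $\p$ and $\q$ are simple over $A$.
\end{lem}
\begin{proof}
Fix $a\in P$ and $b_0\in Q$ with $b_0\prec a$. The sets
$$X=\{y\in Q\mid y\lhd_\q y'\text{ for some }y'\equiv_{Aa}b_0\},\qquad Y=\{y\in Q\mid y\models\q\res{Aa}\}$$
are type-definable over $Aa$, and $X\prec a\prec Y$. Suppose that some $b\in Q$ is in neither. Then some formula in $\tp(b/Aa)$ has no solution in $X\cup Y$. Its solutions in $Q$ satisfy $b_0\preceq y\preceq a$, so we would be in the bounded case. Hence $X$ and $Y$ partition $Q$. They are therefore relatively definable, and they are the fibres $\{y\in Q\mid y\prec a\}$ and $\{y\in Q\mid a\prec y\}$. This settles $P\times Q$ and $Q\times P$.

Now let $(V,W)$ be $(P,Q)$ or $(Q,P)$, and fix $u\prec u'$ in $V$. The set $Z=\{z\in W\mid u\prec z\prec u'\}$ is bounded and relatively definable, so it is definable by Lemma \ref{convex}. For $x\in V$, Lemma \ref{dense}(ii), applied to $u$ and the smaller of $x,u'$, gives
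$$u\prec x\quad\text{iff}\quad(\exists z\in Z)\ z\prec x.$$
So one fibre of $\prec$ on $V^2$ is relatively definable, which settles $V^2$. Simplicity follows, since $\prec$-incomparability on $V$ is the relation $\sim$ of the corresponding type.
\end{proof}

\begin{prop}\label{unbounded}
In the unbounded case $K$ and $L$ are dense orders, and $\D(K)\cong\D(L)$.
\end{prop}
\begin{proof}
Let $u\prec v$ belong to $p(M)\cup q(M)$, and let $V$ be $P$ or $Q$. The bounded set $\{x\in V\mid u\prec x\prec v\}$ is non-empty by Lemma \ref{dense}(ii) and relatively $M$-definable by Lemma \ref{definable}. By Lemma \ref{convex} it meets $M$.

Thus strictly between any two points of $N$ there is a point of $K$ and a point of $L$. It follows that $N$, $K$ and $L$ are dense, and that $J\mapsto J\cap K$ is an isomorphism $\D(N)\to\D(K)$, whose inverse is downward closure. In the same way $\D(N)\cong\D(L)$.
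\end{proof}

\noindent\emph{Proof of Theorem \ref{main}.} By the description of $K$ and $L$ at the start of this section, part (i) is Proposition \ref{bounded}. Part (ii) is Lemma \ref{definable} together with Proposition \ref{unbounded}.\qed

\section{The remaining theorems}\label{Xrest}

The first proposition, together with Lemma \ref{one}(ii), is \cite[Theorem 1]{MT15}. Its proof is the one from \cite{PT}.

\begin{prop}
Every weakly regular, $A$-asymmetric type $\p$ has a witness.
\end{prop}
\begin{proof}
Choose a formula $\phi(x,y)$ over $A$ that holds on Morley pairs and implies $\neg\phi(y,x)$. Let $a\lhd a'$. If $t\in P$ satisfies $\phi(t,a)$, then $a\lhd t$ fails, so $t\lhd a'$ and $\phi(t,a')$ holds. By compactness there is $\varphi\in p$ such that the sets $S_y=\varphi(\Mon)\cap\phi(\Mon,y)$ satisfy $S_a\subseteq S_{a'}$. Since $a\in S_{a'}\smallsetminus S_a$, the order $S_x\subsetneq S_y$ is a witness.
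\end{proof}

The next one is \cite[Theorem 2]{MT15}. We follow the omitting types argument given there, but treat its cases together.

\begin{prop}\label{omit}
Let $\p$ be weakly regular over $A$ and $A$-asymmetric.
\begin{enumerate}[(i)]
\item If $\p$ is simple and convex over $A$, then $\Inv_{\p,A}(M)$ is dense for every model $M\supseteq A$.
\item Let $T$ and $A$ be countable, and let $I$ be a countable linear order. If $\p$ is not convex over $A$, or if $\p$ is not simple over $A$ and $I\neq\emptyset$, then $\Inv_{\p,A}(M)\cong I$ for some countable $M\supseteq A$.
\end{enumerate}
\end{prop}
\begin{proof}
Fix a witness $<$.

(i) The relation $\lhd$ is relatively definable, as $x<y\wedge x\not\sim y$. For $a\lhd a'$ in $M$, apply Lemma \ref{convex} to $\{x\mid a\lhd x\lhd a'\}$.

(ii) Take a Morley sequence $(a_i\mid i\in I)$. The elements of $P$ that are $\sim$-equivalent to no $a_i$ form a type-definable set. If a countable model containing $A$ and the sequence omits it, we are done. Otherwise, by the Omitting Types Theorem, it has a non-empty subset definable over $A$ and finitely many terms $a_1\lhd\dots\lhd a_n$, where we may take $n\geq1$ if $I\neq\emptyset$. These terms determine $n+1$ open $\lhd$-intervals in $P$. Each interval is an orbit over $Aa_1\dots a_n$ by Lemma \ref{one}(ii), and the formulas $a_i<x$ separate them. Hence one of the intervals, $G$, is definable. We derive a contradiction by showing that $\p$ is convex, and also simple if $n\geq1$.

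Take $c\lhd c'$ in $G$. Every $x\in P$ with $c<x<c'$ is in $G$. By compactness, for some $\varphi\in p$ the formula $\varphi(x)\wedge c<x<c'$ implies $x\in G$, and so $x\in P$. By conjugation it implies $x\in P$ for every Morley pair $(c,c')$. Any two elements of $P$ lie between the terms of such a pair, so the restriction of $<$ to $\varphi(\Mon)$ witnesses convexity.

If $G$ has a lower end $a_k$, then for $x\in P$ we have $a_k\lhd x$ iff $g<x$ for some $g\in G$. The dual statement holds if $G$ has an upper end. So for $n\geq1$ a fibre of $\lhd$ is relatively definable, and $\p$ is simple.
\end{proof}

\begin{rmk}
The condition $I\neq\emptyset$, left implicit in \cite{MT15}, is necessary. In the theory of $(\mathbb Z,<)$ the type at $+\infty$ is regular, asymmetric and not simple over $\emptyset$, and every element realizes its restriction to $\emptyset$.
\end{rmk}

Finally, we obtain \cite[Theorem 3]{MT15}. Two global types are \emph{orthogonal} if their union, in separate variables, is complete. An invariant type $\p$ is \emph{asymmetric} if $\p(x)\otimes\p(y)\neq\p(y)\otimes\p(x)$.

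\begin{prop}
Let $\q$ be regular and asymmetric. Every invariant type non-orthogonal to $\q$ is asymmetric, and any two types non-orthogonal to $\q$ are non-orthogonal to each other. Hence non-orthogonality is an equivalence relation on asymmetric regular types.
\end{prop}
\begin{proof}
Pass to a larger monster model and take $A=\Mon$. The invariant extension of $\q$ is $A$-asymmetric. It is also regular over $A$: a failure would involve finitely many elements, which could be copied into $\Mon$ over a small set over which $\q$ is regular. So Section \ref{Xorth} applies, and the first claim follows from Lemma \ref{direction}(i). Let $r\nwor q$, $s\nwor q$ and $a\models r$. By Lemma \ref{dense}, $s$ has realizations strictly below and strictly above $a$, so $r\nwor s$. Reflexivity and symmetry are clear.
\end{proof}

\end{document}
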